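\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\bk}{\mathbf k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Wz}{\widehat W_0^\ep}

\begin{document}

\title[A short derivation of the inhomogeneous kinetic wave equation]{A short derivation of the inhomogeneous kinetic wave equation for quadratic dispersive problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ampatzoglou, Collot and Germain, which justifies the inhomogeneous kinetic wave equation for a quadratic Schr\"odinger equation up to an arbitrarily small polynomial loss in time. The Dyson series and the linearized operator are bounded together, in a single induction, by means of Young's integral and a Gaussian Poincar\'e inequality for operators. This replaces the analysis of Feynman graphs of arbitrary size, as well as the use of Bourgain spaces.
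\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A wave system with very many active modes is best described by averaged quantities. When the interaction is weak and the phases are random, wave turbulence theory predicts that the distribution of energy in phase space obeys a kinetic equation. Proving this requires square-root cancellations in every term of a perturbative expansion. They are usually obtained by estimating Feynman graphs of arbitrary size.

Ampatzoglou, Collot and Germain \cite{ACG} carried out this program for a quadratic equation with spatially inhomogeneous data. In this paper we give another proof of their theorem. The cancellations at all orders are deduced, by induction, from a bound on one three-wave interaction. Individual Wick pairings are estimated only at orders two and four.

\subsection{The equation, the data, and the kinetic limit}
Let $d\ge2$. The equation is\footnote{The sign of the linear term matches the propagator and the transport term used in \cite{ACG}. The other sign reduces to this one through $u\mapsto-\overline u$, which reverses velocities.}
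\begin{equation}\label{NLS}
i\partial_tu-\big(\omega_0-\tfrac12\Delta\big)u=\lambda M(Mu+M\overline u)^2,\qquad x\in\R^d,
\end{equation}
where $\lambda>0$, $\omega_0\in\{0,\ep^{-2}\}$, and $M=m(\ep D)$ with $m$ smooth, bounded, real and even. The data are
\begin{equation}\label{data}
u_0(x)=\int a(x,\zeta)e^{i\zeta\cdot x/\ep}\,dW(\zeta),\qquad \widehat a\in\mathcal C_0^\infty(\R^{2d}),
\end{equation}
where $dW$ is a complex white noise and the hat is the Fourier transform in $x$. Given an event $E$, we study the Wigner transform
$$
W^\ep_E(t,x,v)=\frac1{(2\pi)^d}\,\E\Big[\mathbf 1_E\int\overline{u\big(t,x+\tfrac{\ep y}2\big)}\,u\big(t,x-\tfrac{\ep y}2\big)e^{iv\cdot y}\,dy\Big].
$$
Its value at $t=0$, without $\mathbf 1_E$, is denoted $W_0^\ep$, and equals $|a|^2+O(\ep)$. The kinetic wave equation is
\begin{equation}\label{KWE}\tag{KWE}
\partial_t\rho+\frac1\ep v\cdot\nabla_x\rho=\frac{4\pi}{T_{kin}}\mathcal C[\rho],\qquad T_{kin}=\frac1{\lambda^2\ep^2},
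\end{equation}
$$
\mathcal C[\rho]=\sum_{\sigma_1,\sigma_2=\pm1}\int\delta(v+\sigma_1v_1+\sigma_2v_2)\,\delta(\Omega)\,m^2m_1^2m_2^2\,(\rho_1\rho_2+\sigma_1\rho\rho_2+\sigma_2\rho\rho_1)\,dv_1\,dv_2 .
$$
Here $\rho_j=\rho(v_j)$, $m_j=m(v_j)$, and\footnote{The constant $8\pi$ of \cite{ACG} goes with $2\Omega$ in place of $\Omega$, as in Section 5 of that paper.}
$$
\Omega=\omega(v)+\sigma_1\omega(v_1)+\sigma_2\omega(v_2),\qquad\omega(v)=\ep^2\omega_0+\tfrac12|v|^2 .
$$

\subsection{Background}
\subsubsection{Derivations by Feynman graphs}
For the cubic Schr\"odinger equation, the graph method was developed at equilibrium by Lukkarinen and Spohn \cite{LS}. Out of equilibrium, after \cite{BGHS}, the kinetic time was approached up to a small power in \cite{CG,DH1} and reached by Deng and Hani \cite{DH2}. Inhomogeneous data are treated in \cite{ACG} and, for a Wick ordered equation, in \cite{HSZ}. For a recent quadratic result on the torus see \cite{Brun}. From \cite{CG,DH1,ACG} we keep the general scheme: truncate the Dyson series, construct the remainder by contraction, and compare second order terms.

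\subsubsection{Methods without graphs}
Black, Drogin and Hern\'andez \cite{BDH} bounded the Dyson series of the \emph{linear} Schr\"odinger equation with a random potential. They estimate the first term in operator norm by the noncommutative Khintchine inequality \cite{LP,LPP}, with a separate argument at high frequency, and deduce the other terms deterministically. Alama Bronsard, Hern\'andez and Staffilani \cite{AHS} applied this idea to the Benjamin--Ono equation, which an explicit formula due to integrability reduces to linear random operators. These two papers are the closest to ours in method.

For \eqref{NLS} the potential is the solution itself, so it is not Gaussian. We handle it by an induction in which fluctuations are bounded by a derivative with respect to the noise, and means are bounded separately. This pattern comes from the work of Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} on regularity structures. Our two general tools are classical, and are proved in Appendix \ref{appA}. The first is Young's integral \cite{Young}, used for dispersive equations in \cite{Gub}. The second combines the Maurey--Pisier and noncommutative Khintchine inequalities \cite{Pisier,LP}; see \cite{HT} for related results, and \cite{Kan} for the link between the latter inequality and random tensor estimates. What we add is the induction of Section \ref{sec:exp}, which closes on the nonlinear problem.

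\subsection{Statement of the main result}
Set $\ell=1$ if $d\ge3$, and $\ell=\log^2(2+T/\ep^2)$ if $d=2$.

\begin{theorem}\label{main}
Let $\nu,\kappa>0$, and assume
\begin{itemize}
\item either $\omega_0=\ep^{-2}$,
\item or $\omega_0=0$ and $m(0)=0$.
\end{itemize}
There is $\ep^*>0$ such that, for all $0<\ep<\ep^*$, $\lambda>0$ and $0<T<\min\{\ep,\ep^\nu T_{kin}\}$, there is an event $E$ with $\mathbb P(E)>1-\ep^\kappa$ on which \eqref{NLS}--\eqref{data} has a unique solution $u\in\mathcal C([0,T];H^d)$.

Moreover, \eqref{KWE} has a solution $\rho$ on $[0,T]$ with datum $W^\ep_0$, and for all $t\in[0,T]$ and $\xi\in\R^d$,
\begin{equation}\label{mainbound}
\int|\widehat\rho(t,\xi,v)-\widehat W^\ep_E(t,\xi,v)|\,dv\lesssim\Big(\frac T{T_{kin}}\Big)^2+\frac{\ell\,\ep^2}{T_{kin}} .
\end{equation}
For the datum $|a|^2$, the same holds with $\ep$ added to the right-hand side. In particular,
\begin{equation}\label{printed}
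\int|\widehat\rho(t,\xi,v)-\widehat W^\ep_E(t,\xi,v)|\,dv\lesssim\ep^\nu\frac T{T_{kin}}
\end{equation}
whenever $T\ge\ell\,\ep^{2-\nu}$ and, in the case of the datum $|a|^2$, also $T\ge\ep^{1-\nu}T_{kin}$.
\end{theorem}

\begin{remark}\label{sharp}
Theorem 1.1 of \cite{ACG} states \eqref{printed} with no lower bound on $T$. In that form it cannot hold, and its proof does use $t\gg\ep^2$, the datum $W_0^\ep$, and an error term $\ep^2/T_{kin}$ \cite[Proposition 5.3]{ACG}. To see that both of our lower bounds are needed, take $\widehat a(\eta,v)=\alpha(\eta)\chi(v)$, with $\chi$ positive on $\{|v|<1/10\}$ and zero elsewhere.
\begin{itemize}
\item If $\int\eta|\alpha|^2d\eta\neq0$, then by \eqref{W0} below, $\Wz(0,\cdot)$ and $\widehat{|a|^2}(0,\cdot)$ have the same integral and are at $L^1$ distance $\approx\ep$. Also $\widehat W_E^\ep\le\Wz$ at $t=0$, $\xi=0$. So for the datum $|a|^2$ the error is $\gtrsim\ep$, whatever $E$ is.
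\item Let $\omega_0=\ep^{-2}$, $m=1$ and $T\ge\ep^2$. No resonance involves two frequencies of $\{|v|\le1/8\}$, so $\rho$ stays supported in this ball. At $t=\ep^2$, the first iterate puts a mass $\approx\lambda^2\ep^4=\ep^2/T_{kin}$ outside the ball. By Propositions \ref{prop:exp} and \ref{prop:err} on $[0,\ep^2]$, the higher order terms and the set $E^c$ contribute less. So \eqref{printed} forces $T\gtrsim\ep^{2-\nu}$.
\end{itemize}
Thus the range in Theorem \ref{main} cannot be enlarged in general, except possibly for the factor $\ell$ when $d=2$, which we have not optimized. The conditions $d\ge2$ and $\widehat a\in\mathcal C_0^\infty$ are those under which the proof in \cite{ACG} is written.
\end{remark}

\subsection{Strategy of the proof}
In the interaction representation the equation reads $\partial_tb=B_t(b,b)$, with Dyson series $\sum b^n$. To each iterate we attach two operators: its derivative $J^n$ with respect to the datum, and the linearized operator $\Gamma^n(t)=\int_0^tB_s(b^n(s),\cdot)\,ds$. We bound them in operator norm, with H\"older exponent $\frac12$ in time. The induction has two steps.
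\begin{itemize}
\item Since $J^n=2\sum_{j+l=n-1}\int d\Gamma^jJ^l$, Young's inequality bounds $J^n$ in terms of lower orders. Euler's identity then bounds $b^n$.
\item The derivative of $\Gamma^n$ with respect to the datum is $\int B_s(J^n\cdot,\cdot)\,ds$. Hence the Poincar\'e inequality bounds $\Gamma^n-\E\Gamma^n$ in terms of $J^n$. The mean $\E\Gamma^n$ is small because $\E b^n$ is supported at very low frequency.
\end{itemize}
The bounds on $\Gamma^n$ are exactly those needed to construct the remainder, so the linearized operator requires no separate study.

\subsection{Difficulties: the belt and the endpoint}
When $\omega_0=0$ and $m(0)\ne0$, the belt graphs of \cite{ACG} obstruct the expansion. In our induction, this obstruction appears only as a factor $1/|k|$ in the density of the resonance modulus (Lemma \ref{density}). Either hypothesis of the theorem removes it near resonance.

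The induction loses an arbitrarily small power of $\ep$, as does the bound on the higher order terms in \cite[Section 4]{ACG}. To obtain \eqref{printed} up to $T=\ep^\nu T_{kin}$ with no loss, the fourth order term has to be estimated directly. This is the only purpose of Section \ref{sec:four}.

\section{Notations}

\subsection{Conventions}
We normalize the Fourier transform by $f(x)=\int\widehat f(\xi)e^{ix\cdot\xi}d\xi$. Implicit constants and the radius $R\ge1$ may depend on $d,m,a,\nu$ and on the order of the iterates, but not on $\ep,\lambda,T$. We write $X\prec Y$ if $(\E|X|^q)^{1/q}\lesssim_{q,\kappa}\ep^{-\kappa}Y$ for all $q<\infty$ and $\kappa>0$. This relation is stable under products, and under maxima of $\ep^{-C}$ variables which satisfy it uniformly.

\subsection{Microscopic variables}
From now on, time is measured in units of $\ep^2$ and space in units of $\ep$. We write $u(\ep^2t,\ep y)=U(t,y)$ and
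$$
\mu=\lambda\ep^2,\qquad S=T/\ep^2\le\ep^{-1},\qquad\beta=\mu\sqrt S=(T/T_{kin})^{1/2}\le\ep^{\nu/2}.
$$
For $\bk=(\sigma,k)\in\{\pm1\}\times\R^d$, let $\omega(\bk)=\sigma\omega(k)$. Let $\cH=L^2(\{\pm1\}\times\R^d)$, and let $\Pi_r$ be multiplication by $\mathbf 1_{|k|\le r}$. We denote by $\|\cdot\|$ the norm of $\cH$ or the operator norm, and by $\|\cdot\|_\HS$ the Hilbert--Schmidt norm. Set
\begin{equation}\label{real}
b(t,+,k)=e^{it\omega(k)}\widehat U(t,k),\qquad b(t,-,k)=\overline{b(t,+,-k)}.
\end{equation}
Then \eqref{NLS} becomes $\partial_tb=B_t(b,b)$ on $[0,S]$, with the symmetric bilinear map
$$
B_t(f,g)(\bk)=-i\sigma\mu\sum_{\sigma_1,\sigma_2}\int_{k_1+k_2=k}m(k)m(k_1)m(k_2)e^{it(\omega(\bk)-\omega(\bk_1)-\omega(\bk_2))}f(\bk_1)g(\bk_2)\,dk_1 .
$$
The Dyson series is defined by $b^0=b(0)$ and
\begin{equation}\label{dyson}
b^n(t)=\sum_{j+l=n-1}\int_0^tB_s(b^j(s),b^l(s))\,ds .
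\end{equation}

\subsection{Resonance moduli}
Choose any two of the three interacting frequencies and call them $k$ and $\pm p$. The phase in $B_t$ then has the form
\begin{equation}\label{Omega}
\Omega(k,p)=\sigma_0\omega(k)+\sigma_1\omega(p)+\sigma_2\omega(k+p).
\end{equation}
For an interval $I$, let $K_I(y)=\int_Ie^{isy}ds$, so that $|K_I(y)|\le\min(|I|,2/|y|)$. Let $\fm(k)=\min(1,|k|)$ if $\omega_0=0$, and $\fm=1$ otherwise. By hypothesis, $|m|\lesssim\fm$.

\subsection{Paths}
Let $X$ be a Lipschitz path from $[0,S]$ to a Banach space. For $I=[s,t]$ we put $X(I)=X(t)-X(s)$, and we define
$$
\|X\|_\star=\|X(0)\|+\sup_I\frac{\|X(I)\|}{(|I|/S)^{1/2}}+\ep^d\sup_I\frac{\|X(I)\|}{|I|/S}.
$$
This norm dominates $\sup_t\|X(t)\|$. Operator-valued paths are measured in operator norm unless we say otherwise.

\subsection{Wigner transform}
Fix $\xi$, and set $\bk^\pm=(\pm,\pm v+\frac{\ep\xi}2)$ and $\cW[f,g](v)=\ep^df(\bk^+)g(\bk^-)$. Then
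\begin{equation}\label{wigner}
\widehat W_E^\ep(\ep^2t,\xi,v)=e^{-i\ep tv\cdot\xi}\,\E\big[\mathbf 1_E\cW[b(t),b(t)]\big],\qquad\|\cW[f,g]\|_{L^1_v}\le\ep^d\|f\|\|g\|.
\end{equation}
The term of order $n$ is $w_n(t)=\sum_{j+l=n}\E\,\cW[b^j(t),b^l(t)]$.

\section{The initial data}

We have $\widehat U(0,k)=\int\ep^{-d}\,\widehat a\big(\frac{k-\zeta}\ep,\zeta\big)\,dW(\zeta)$. This kernel defines an operator on $L^2$ whose norm is $O(1)$, by Schur's test, and whose Hilbert--Schmidt norm is $O(\ep^{-d/2})$. Expand the noise in a real orthonormal basis. We obtain independent standard real Gaussians $g_\alpha$ and an operator $A:\ell^2\to\Pi_R\cH$ such that
\begin{equation}\label{A}
b^0=\sum_\alpha g_\alpha Ae_\alpha,\qquad\|A\|\lesssim1,\qquad\|A\|_\HS\lesssim\ep^{-d/2}.
\end{equation}
In particular $\|b^0\|\prec\ep^{-d/2}$. Two values of $b^0$ with equal signs have a product of mean zero, while
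\begin{gather}
\E\Big[b^0\big(\sigma,\sigma v+\tfrac{\ep\eta}2\big)\,b^0\big(-\sigma,-\sigma v+\tfrac{\ep\eta}2\big)\Big]=\ep^{-d}\,\Wz(\eta,v),\label{cov}\\
\Wz(\eta,v)=\int\widehat a\big(\zeta+\tfrac\eta2,v-\ep\zeta\big)\overline{\widehat a\big(\zeta-\tfrac\eta2,v-\ep\zeta\big)}\,d\zeta .\label{W0}
\end{gather}
Thus $\Wz$ has uniformly bounded support and derivatives, and $\Wz=\widehat{|a|^2}+O(\ep)$.

The iterate $b^n$ is a homogeneous polynomial of degree $n+1$ in $b^0\in\Pi_R\cH$. Its value at $\bk$ is an integral of products of factors $b^0$ whose frequencies add up to $k$. By \eqref{cov}, two paired frequencies add up to $O(\ep)$. Therefore, with $R$ depending on $n$,
\begin{equation}\label{supp}
b^n=\Pi_Rb^n,\qquad\E b^n=\Pi_{R\ep}\E b^n .
\end{equation}

\section{Proof of Theorem \ref{main}}

We derive the theorem from the propositions of the next four sections. Fix an integer $N\ge\max(5,(d+1)/\nu)$, and let $b^{app}=\sum_{n\le N}b^n$.

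\medskip\noindent\textbf{Existence and uniqueness.} They are given by Proposition \ref{prop:err}, on an event with $\mathbb P(E^c)\lesssim_q\beta^q\le\ep^{q\nu/2}$ for every $q$.

\medskip\noindent\textbf{Approximation.} We combine \eqref{wigner}, Propositions \ref{prop:exp} and \ref{prop:err}, and the Cauchy--Schwarz inequality. We absorb the loss in $\prec$ into $\ep^{-\nu/2}\le\beta^{-1}$. This gives
$$
\big\|\E\big[\mathbf 1_E\cW[b,b]\big]-\E\,\cW[b^{app},b^{app}]\big\|_{L^1_v}\lesssim\beta^{-1}\big(\beta^N+\mathbb P(E^c)^{1/2}\big)\lesssim\beta^4 .
$$
In the same way, $\|\E\,\cW[b^j,b^l]\|_{L^1_v}\lesssim\beta^{j+l-1}\le\beta^4$ if $j+l\ge5$. Next, $w_0=\Wz$, and $w_1=w_3=0$ by parity. Finally, $\|w_4\|_{L^1_v}\lesssim\beta^4$ by Proposition \ref{prop:four}. Hence, in $L^1_v$,
$$
e^{i\ep tv\cdot\xi}\,\widehat W_E^\ep(\ep^2t,\xi,v)=\Wz(\xi,v)+w_2(t)+O(\beta^4).
$$
By Propositions \ref{prop:kin} and \ref{prop:two}, $e^{i\ep tv\cdot\xi}\widehat\rho(\ep^2t,\xi,v)$ has the same expansion up to $O(\beta^4+\ell\mu^2)$. This is \eqref{mainbound}. By Proposition \ref{prop:kin} again, replacing the datum by $|a|^2$ costs $O(\ep)$. Since $\beta^2\le\ep^\nu$, \eqref{printed} follows. \qed

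\section{Comparison to the kinetic wave equation}

\subsection{Expanding the kinetic equation}
For $r(t,\xi,v)=e^{i\ep tv\cdot\xi}\widehat\rho(\ep^2t,\xi,v)$, equation \eqref{KWE} reads $r(t)=r(0)+\mu^2\int_0^tQ_s(r,r)\,ds$, where
\begin{gather}
Q_s(f,g)=4\pi\sum_{\sigma_1,\sigma_2}\iint\delta(\Omega)\,m^2m_1^2m_2^2\,\big[\Phi_s(v_1,v_2)+2\sigma_2\Phi_s(v,v_1)\big]\,dv_1\,d\eta_1,\label{Q}\\
\Phi_s(v',v'')=e^{i\ep s(v\cdot\xi-v'\cdot\eta_1-v''\cdot\eta_2)}f(\eta_1,v')\,g(\eta_2,v'').\nonumber
\end{gather}
Here $\eta_1+\eta_2=\xi$ and $v+\sigma_1v_1+\sigma_2v_2=0$. Let $\mathcal X$ be the space of Borel functions with finite norm $\sup\langle\xi\rangle^{d+1}\langle v\rangle^{d+1}|f(\xi,v)|$. This norm controls $\sup_\xi\|f\|_{L^1_v}$.

\begin{proposition}\label{prop:kin}
For data in a bounded subset of $\mathcal X$ and small $\ep$, there is a unique solution $r$ bounded in $\mathcal X$ on $[0,S]$. It is a uniformly Lipschitz function of the datum, and
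$$
\Big\|r(t)-r(0)-\mu^2\int_0^tQ_s(r(0),r(0))\,ds\Big\|_{\mathcal X}\lesssim\beta^4 .
$$
\end{proposition}

\begin{proof}
Summing \eqref{D2} over dyadic radii gives $\int m(k)^2\delta(\Omega(k,p))\langle p\rangle^{-d-1}dp\lesssim1$. Also,
$$
\langle v_1\rangle^{-d-1}\langle v_2\rangle^{-d-1}\lesssim\langle v\rangle^{-d-1}\big(\langle v_1\rangle^{-d-1}+\langle v_2\rangle^{-d-1}\big),
$$
and the same inequality holds for $\eta_1,\eta_2,\xi$. Hence $\|Q_s(f,g)\|_{\mathcal X}\lesssim\|f\|_{\mathcal X}\|g\|_{\mathcal X}$. Since $\mu^2S=\beta^2$ is small, Picard iteration gives the result.
\end{proof}

\subsection{Expanding the correlations}

\begin{proposition}\label{prop:two}
For $t\le S$, we have $\big\|w_2(t)-\mu^2\int_0^tQ_s(\Wz,\Wz)\,ds\big\|_{L^1_v}\lesssim\ell\mu^2$.
\end{proposition}

\begin{proof}
Both terms vanish unless $\xi$ and $v$ are bounded. We apply Wick's formula, and first treat the terms in which the two arguments of $b^1$ are paired with each other.

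\medskip\noindent\textbf{Step 1} \emph{Terms containing $\E b^1$.} By \eqref{cov},
$$
\E b^1(t,\sigma,\ep\eta)=-\frac{2i\sigma\mu}{\ep^d}\,m(\ep\eta)\int K_{[0,t]}\big(\sigma\omega(\ep\eta)-\ep p\cdot\eta\big)\,m\big(p+\tfrac{\ep\eta}2\big)m\big(p-\tfrac{\ep\eta}2\big)\Wz(\eta,p)\,dp .
$$
This is supported in $|\eta|\le R$, and it is $O(\mu\ep^{-d})$. Indeed, either $m(\ep\eta)=O(\ep)$ and $t\le\ep^{-1}$, or the argument of $K$ has modulus at least $\frac12$. Hence $\|\cW[\E b^1,\E b^1]\|_{L^1_v}\lesssim\mu^2$. Moreover,
$$
V(s,\eta):=\ep^dm(\ep\eta)\sum_\sigma e^{-is\sigma\omega(\ep\eta)}\,\E b^1(s,\sigma,\ep\eta)=O(\mu).
$$
Replace $b^1$ by its mean in $b^2=2\int B_s(b^0,b^1)\,ds$. The resulting parts of $\E\,\cW[b^2,b^0]$ and $\E\,\cW[b^0,b^2]$ are, respectively,
$$
\mp2i\mu\int_0^t\!\!\int V(s,\eta)\Big[m(v)^2e^{i\ep sv\cdot\eta}\,\Wz(\xi-\eta,v)+O(\ep)\Big]d\eta\,ds .
$$
Their sum is $O(\mu^2\ep t)=O(\mu^2)$.

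\medskip\noindent\textbf{Step 2} \emph{Form of the other terms.} Parametrize the two pairings as in \eqref{cov}, by $(\eta_1,v')$ and $(\eta_2,v'')$ with $\eta_1+\eta_2=\xi$. The Jacobian $\ep^d$ cancels the remaining power of $\ep$. Up to $O(\ep)$, the frequencies at both occurrences of $B$ are $\pm v,\pm v_1,\pm v_2$, and the two phases are $\Omega$ and $-\Omega$. The exact sum of these phases is $\ep(v\cdot\xi-v'\cdot\eta_1-v''\cdot\eta_2)$, because $\omega(p+\frac{\ep\eta}2)-\omega(p-\frac{\ep\eta}2)=\ep p\cdot\eta$. For fixed $\sigma_1,\sigma_2,\eta_1$, the terms therefore come in pairs
\begin{equation}\label{pair}
c\mu^2\int_{0<s'<s<t}\int e^{\pm i(s-s')\Omega}\,h_\pm(v,v_1,\ep s,\ep s')\,dv_1\,ds'\,ds .
\end{equation}
There are two such pairs.
\begin{itemize}
\item The two time orderings in $\E\,\cW[b^1,b^1]$. Here $(v',v'')=(v_1,v_2)$, and two pairings give $c=2(-i)(i)=2$.
\item The terms $\E\,\cW[b^2,b^0]$ and $\E\,\cW[b^0,b^2]$. Here $(v',v'')=(v+O(\ep),v_1)$. The inner $b^1$ has sign $\mp\sigma_2$, and two pairings give $c=2(\mp2i)(\pm i\sigma_2)=4\sigma_2$.
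\end{itemize}
The functions $h_\pm$ have bounded support in $(v,v_1)$ and bounded derivatives, since $\ep s,\ep s'\le1$. For $s=s'$, both equal $h:=m^2m_1^2m_2^2\Phi_{s'}$ up to $O(\ep)$ in every $\mathcal C^n$ norm. Here $\Phi_{s'}$ is taken with $f=g=\Wz$, at $(v_1,v_2)$ or $(v,v_1)$ respectively.

\medskip\noindent\textbf{Step 3} \emph{Passing to the limit.} Put $\tau=s-s'$. We use Lemma \ref{tail}, whose function $\vartheta$ satisfies $\int_0^S\vartheta\lesssim\ell$, to make three changes in \eqref{pair}. Errors are measured in $L^1_v$, and the factor $c\mu^2$ is omitted.
\begin{itemize}
\item Replace $h_\pm(\ep s,\ep s')$ by $h_\pm(\ep s',\ep s')$. The difference is $\ep\int_0^\tau(\partial h_\pm)(\ep s'+\ep z,\ep s')\,dz$. Integrating first over $\tau\in(z,t-s')$, the error is $\lesssim\ep t\int_0^S\vartheta\lesssim\ell$.
\item Replace $h_\pm(\ep s',\ep s')$ by $h$. The error is $\lesssim\ep t\le1$.
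\item Extend the integral in $\tau$ to $(0,\infty)$. The error is $\lesssim\int_0^t\vartheta(t-s')\,ds'\lesssim\ell$.
\end{itemize}
By \eqref{dirac}, the two members of a pair now add up to $2\pi c\mu^2\int_0^t\int\delta(\Omega)h\,dv_1\,ds'$. These are the two terms of \eqref{Q}.
\end{proof}

\section{Estimates on the expansion}\label{sec:exp}

Let $J^n(t)$ be the derivative of $b^n(t)$ with respect to $b^0\in\Pi_R\cH$, and let
$$
\Gamma^n(t)f=\int_0^tB_s(b^n(s),f)\,ds,\qquad f\in\cH .
$$
This section proves the central estimate of the paper.

\begin{proposition}\label{prop:exp}
For every $n\ge0$,
$$
\|J^n\|_\star\prec\beta^n,\qquad\|b^n\|_\star\prec\ep^{-d/2}\beta^n,\qquad\|\Gamma^n\|_\star\prec\beta^{n+1}.
$$
\end{proposition}

\subsection{The bound for one interaction}
For $f\in\cH$ and $r>0$, consider the path of operators
$$
X_{r,f}(t):g\longmapsto\int_0^tB_s(\Pi_rg,f)\,ds .
$$
Define $X'_{r,f}$ in the same way from the transposed map $B'_s$, given by $\int B'_s(g,f)h=\int B_s(g,h)f$. Let $P=\Pi_{\ep^{-d}}$.

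\begin{lemma}\label{HS}
As paths of Hilbert--Schmidt operators,
\begin{align}
\|X_{R,f}\|_\star+\|X'_{R,f}\|_\star&\lesssim\beta\|f\|,\label{HS1}\\
\|X_{R,(1-P)f}\|_\star+\|X_{R\ep,f}\|_\star&\lesssim\ep^{d/2}\beta\|f\|.\label{HS2}
\end{align}
\end{lemma}

\begin{proof}
Compute the $L^2$ norm of the kernel. Both $\|X_{r,f}(I)\|_\HS^2$ and $\|X'_{r,f}(I)\|_\HS^2$ are bounded by a sum, over the signs, of terms
$$
C\mu^2\int|f(\bk)|^2\mathcal J_r(k)\,dk,\qquad\mathcal J_r(k)=\int_{|p|\le r}m(k)^2m(p)^2|K_I(\Omega(k,p))|^2\,dp .
$$
Since $|K_I|\le|I|$, the last term of the $\star$ norm is $\lesssim\ep^d\mu S\|f\|\le\ep^{d/2}\beta\|f\|$ in all cases.

For the H\"older term, note that $\mu^2|I|=\beta^2|I|/S$, that $\int|K_I|^2=2\pi|I|$, and that $|K_I(y)|^2\le4|I|$ for $|y|\ge\frac12$. With \eqref{D2}, this gives $\mathcal J_R\lesssim|I|$, hence \eqref{HS1}. With \eqref{D1}, it gives
$$
\mathcal J_r(k)\lesssim|I|\,r^{d-1}\,\frac{m(k)^2}{|k|}\,\sup_{|p|\le r}m(p)^2 .
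$$
The right-hand side is $\lesssim\ep^d|I|$ if $r=R$ and $|k|\ge\ep^{-d}$. The same is true if $r=R\ep$ and either $\omega_0=0$ or $|k|\ge1/(4R\ep)$. In the remaining case, $r=R\ep$, $\omega_0\ne0$ and $|k|<1/(4R\ep)$. Then $|\Omega(k,p)|\ge|\Omega(k,0)|-|k||p|-|p|^2\ge\frac12$, so again $\mathcal J_r\lesssim\ep^d|I|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exp}}
Assume the bounds hold at all orders less than $n$.

\medskip\noindent\textbf{Step 1} \emph{The iterate and its derivative.} We have $J^0=\Pi_R$. For $n\ge1$, differentiating \eqref{dyson} gives
$$
J^n(t)=2\sum_{j+l=n-1}\int_0^td\Gamma^j\,J^l .
$$
Lemma \ref{young} yields $\|J^n\|_\star\prec\beta^n$. By homogeneity, $(n+1)b^n=J^nb^0$, so $\|b^n\|_\star\prec\ep^{-d/2}\beta^n$.

\medskip\noindent\textbf{Step 2} \emph{High frequencies and the mean.} By \eqref{supp},
$$
\Gamma^n(t)(1-P)f=\int_0^tdX_{R,(1-P)f}\;b^n,\qquad\E\Gamma^n(t)f=\int_0^tdX_{R\ep,f}\;\E b^n .
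$$
Apply Lemma \ref{young} and \eqref{HS2}, and take the supremum over $\|f\|=1$:
\begin{equation}\label{highmean}
\|\Gamma^n(1-P)\|_\star+\|\E\Gamma^n\|_\star\lesssim|\log\ep|\,\ep^{d/2}\beta\,\big(\|b^n\|_\star+\E\|b^n\|_\star\big)\prec\beta^{n+1}.
\end{equation}

\medskip\noindent\textbf{Step 3} \emph{The fluctuation.} Fix an interval $I$ and let $Y=\Gamma^n(I)P$. Its derivative with respect to $g_\alpha$ is
$$
(\partial_\alpha Y)f=\int_IB_s(J^n(s)Ae_\alpha,Pf)\,ds=\Big(\int_IdX_{R,Pf}\,J^n\Big)Ae_\alpha .
$$
Likewise, $(\partial_\alpha Y)^*f$ is the complex conjugate of $P\big(\int_IdX'_{R,\overline f}\,J^n\big)Ae_\alpha$. Summing the squares over $\alpha$ produces Hilbert--Schmidt norms. We apply Lemma \ref{young} to the product of a Hilbert--Schmidt operator and a bounded one. By \eqref{HS1} and $\|A\|\lesssim1$,
$$
\sum_\alpha\|(\partial_\alpha Y)f\|^2+\|(\partial_\alpha Y)^*f\|^2\le\Lambda^2\|f\|^2,\qquad\Lambda=C|\log\ep|\,\beta\,(|I|/S)^{1/2}\|J^n\|_\star .
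$$
We also have the crude bound $\|B_s(g,P\,\cdot)\|_\HS\lesssim\mu\ep^{-d^2/2}\|g\|$. With \eqref{A}, it gives
$$
\sum_\alpha\|\partial_\alpha Y\|_\HS^2\lesssim\mu^2|I|^2\ep^{-d^2-d}\|J^n\|_\star^2\lesssim\ep^{-(d+1)^2}\Lambda^2 .
$$
Lemma \ref{poincare}, with arbitrarily large $q$, now shows that $\|Y-\E Y\|\prec\beta^{n+1}(|I|/S)^{1/2}$. Together with \eqref{highmean}, we obtain, uniformly in $I$,
\begin{equation}\label{oneI}
\|\Gamma^n(I)\|\prec\beta^{n+1}(|I|/S)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 4} \emph{The supremum over intervals.} Since $\|B_s(b^n,\cdot)\|\lesssim\mu\|b^n\|$, the last term of $\|\Gamma^n\|_\star$ is $\lesssim\ep^d\mu S\|b^n\|_\star\prec\beta^{n+1}$. This term also bounds the H\"older quotient on intervals of length at most $\ep^{2d}S$. So it remains to consider intervals whose endpoints lie on a grid of mesh $\ep^{2d}S$. There are $O(\ep^{-4d})$ of them, and \eqref{oneI} concludes the proof. \qed

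\section{Control of the error}

\begin{proposition}\label{prop:err}
Let $N\ge(d+1)/\nu$, and let $\ep$ be small. There is an event $E$, with $\mathbb P(E^c)\lesssim_q\beta^q$ for all $q$, on which \eqref{NLS} has a unique solution in $\mathcal C([0,T];H^d)$. This solution satisfies $\sup_{t\le S}\|b-b^{app}\|\le\ep^{-d/2}\beta^N$.
\end{proposition}

\begin{proof}
Let $E$ be the event that
$$
\|\Gamma^n\|_\star\le\beta^{n+3/4}\quad\text{and}\quad\|b^n\|_\star\le\ep^{-d/2}\beta^{n-1/4}\qquad\text{for all }n\le N .
$$
By Proposition \ref{prop:exp} and Markov's inequality, $\mathbb P(E^c)\lesssim_q(\ep^{-\nu/16}\beta^{1/4})^q\le\beta^{q/8}$ for every $q$.

We work in the space $\cH^d$ with norm $\|\langle k\rangle^df\|$, where $\|B_s(f,g)\|_{\cH^d}\lesssim\mu\|f\|_{\cH^d}\|g\|_{\cH^d}$. By \eqref{supp}, the bounds on $b^n$ hold in $\cH^d$, up to a constant. So do those on $\Gamma^n$. Indeed, $\Gamma^n(I)$ moves frequencies by at most $R$, so it is tridiagonal with respect to the shells $jR\le|k|<(j+1)R$, and the weight is comparable on adjacent shells.

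The error $b^{err}=b-b^{app}$ should be a fixed point of
$$
F(e)(t)=\sum_{\substack{j,l\le N\\ j+l\ge N}}\int_0^td\Gamma^j\,b^l+2\sum_{n\le N}\int_0^td\Gamma^n\,e+\int_0^tB_s(e,e)\,ds .
$$
Consider the ball $\|e\|_\star\le\ep^{-d/2}\beta^N$ of $\cH^d$-valued paths with the symmetry in \eqref{real}. On $E$, Lemma \ref{young} gives $\|F(0)\|_\star\lesssim|\log\ep|\,\ep^{-d/2}\beta^{N+1/2}$. It also shows that the Lipschitz constant of $F$ on the ball is
$$
\lesssim|\log\ep|\,\beta^{3/4}+\mu S\,\ep^{-d/2}\beta^N\le|\log\ep|\,\beta^{3/4}+\ep^{-(d+1)/2}\beta^{N+1}\le|\log\ep|\,\beta^{3/4}+\beta .
$$
Since $\beta\le\ep^{\nu/2}$, the map $F$ is a contraction of the ball for small $\ep$. Uniqueness in $\mathcal C([0,T];H^d)$ follows from Gronwall's lemma, because $H^d$ is an algebra.
\end{proof}

\section{The fourth order term}\label{sec:four}

Proposition \ref{prop:exp} already gives $\|w_4\|_{L^1_v}\prec\beta^4$. We now remove the loss.

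\begin{proposition}\label{prop:four}
For $t\le S$, we have $\|w_4(t)\|_{L^1_v}\lesssim\mu^4S^2=\beta^4$.
\end{proposition}

\begin{proof}
\textbf{Step 1} \emph{Reduction to a model integral.} We estimate $\mu^{-4}\int\theta(v)w_4\,dv$ for a Borel function $|\theta|\le1$. Expand the iterates, apply Wick's formula, and order the four times as $s_1>s_2>s_3>s_4$.

Each of the finitely many terms is described by a connected graph with four trivalent vertices $1,2,3,4$, the occurrences of $B$. An edge joins an output to the input it feeds, or two paired inputs, or the two factors of $\cW$. In the last case, it passes through a pairing if one factor is $b^0$. We call this last edge \emph{marked}. It carries $\theta$, and vertex $1$ is one of its ends.

Parametrize the three pairings by $(\eta_i,v_i)$ as in \eqref{cov}. The powers of $\ep$ cancel. The $\eta_i$ are bounded and add up to $\xi$, and we freeze them. Each edge $e$ then carries a bounded momentum $p_e$, linear in $(v_1,v_2,v_3)$, and these momenta range over the solutions of Kirchhoff's laws. The frequency at each end of $e$ is $\pm p_e+\ep\zeta$, with $\zeta=O(1)$ frozen. Let $\Omega_j$ be the phase at vertex $j$ with the shifts $\ep\zeta$ dropped. Each edge contributes opposite terms $\pm\omega(p_e)$ at its two ends, so $\sum\Omega_j=0$.

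Bounding the integrand gives $O(S^4)$, so we may assume $S\ge1$. We make two simplifications.
\begin{itemize}
\item If $\omega_0=0$, subtract $m(\ep\zeta)$ from each factor $m(\pm p_e+\ep\zeta)$. Since $m$ is even, $m(\ep\zeta)=O(\ep^2)$, so the error is $O(\ep^2S^4)=O(S^2)$.
\item The shifts produce factors $e^{i\ep s_jl(p_e)}$, where $l$ is affine with bounded coefficients. Expand them in power series, which converge with all derivatives because $\ep s_j\le1$. Then write each power $(\ep s_j)^n$ as an average of indicator functions of intervals.
\end{itemize}
It thus suffices to prove that $|\mathcal A|\lesssim S^2$, where
$$
\mathcal A=\int_{\substack{s_1>s_2>s_3>s_4\\ s_j\in I_j}}\int e^{i\sum s_j\Omega_j}\prod_ef_e(p_e)\,dv_1\,dv_2\,dv_3\,ds .
$$
Here the $I_j\subset[0,S]$ are intervals. The $f_e$ are supported in $|p|\le R$ and satisfy $|f_e|\lesssim\fm^2$. Except on the marked edge, they are smooth with bounded derivatives.

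Up to labels, there are five connected graphs with four trivalent vertices:
\begin{itemize}
\item[(a)] the complete graph;
\item[(b)] two double edges, joined by two simple edges;
\item[(c)] a double edge with both ends joined to a third vertex, from which a bridge leads to a loop;
\item[(d)] two graphs in which every vertex is an end of a bridge.
\end{itemize}
A bridge has momentum $0$. So if $\omega_0=0$, graphs (c) and (d) vanish. If $\omega_0\neq0$, then $|\Omega_j|\ge1$ at each end $j$ of a bridge. In case (d), integrating in $s_1$ and $s_4$ then gives $|\mathcal A|\lesssim S^2$.

\medskip\noindent\textbf{Step 2} \emph{The complete graph.} Use the coordinates $k=p_{14}$, $p=p_{12}$, $q=p_{24}$. Only the edge $23$ involves both $p$ and $q$, and it is not marked. Write its factor $f_{23}(p\pm q)$ as an absolutely convergent superposition of plane waves.

Fix $s_2,s_3$ and integrate in $s_1$ and $s_4$, over intervals $I$ and $I'$. We are left with integrals
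$$
\iiint e^{\pm i(s_2-s_3)p\cdot q}F_k(p)G_k(q)\,dp\,dq\,dk,\qquad|F_k|\lesssim|K_I(\Omega_1)|,\quad|G_k|\lesssim|K_{I'}(\Omega_4)|,
$$
over $|k|,|p|,|q|\le R$. We have $\int|K_I|^{4/3}\lesssim S^{1/3}$, so \eqref{D1} shows that $F_k$ and $G_k$ are $O(S^{1/4}|k|^{-3/4})$ in $L^{4/3}$. By the Hausdorff--Young inequality, the integral in $(p,q)$ is $\lesssim\langle s_2-s_3\rangle^{-d/4}S^{1/2}|k|^{-3/2}$. Since $d\ge2$, integrating in $k,s_2,s_3$ gives $|\mathcal A|\lesssim S^2$.

\medskip\noindent\textbf{Step 3} \emph{Graphs} (b) \emph{and} (c). The vertices split into two blocks, each being the two ends of a double edge or of the bridge. The blocks are joined by two simple edges with the same momentum $k$, which supply a factor $O(\fm(k)^4)$. Each block has its own loop momentum.

Integrating a double edge over its loop momentum gives, up to a factor of modulus one,
$$
\psi(\tau,k)=\int e^{i\tau\Omega(k,p)}f_e(p)f_{e'}(k+p)\,dp,
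$$
where $\tau$ is the difference of its two times. At least one of $f_e,f_{e'}$ is smooth. By Plancherel's theorem and the dispersive estimate for the corresponding free wave,
\begin{equation}\label{F1}
\|\psi(\tau)\|_{L^2_k}\lesssim\langle\tau\rangle^{-d/2}\le\langle\tau\rangle^{-1}.
\end{equation}
Suppose that the double edge is not marked, and let $I$ be an interval on which $1+|\tau|\in[L,2L]$, with $L\ge1$. The function $\fm\int_I\psi\,d\tau$ is $O(L^{-1}\log(2+L))$ in $L^1_k$, by Lemma \ref{tail}. It is $O(\log(2+L))$ in $L^\infty_k$, by \eqref{D2}. Hence
\begin{equation}\label{F2}
\Big\|\fm\int_I\psi\,d\tau\Big\|_{L^2_k}\lesssim L^{-1/4}.
\end{equation}
Summing over dyadic $L$, and using $|\Omega_j|\ge1$ for the bridge, we obtain the following property.
\begin{itemize}
\item[$(*)$] Take a block which is not a marked double edge. Integrate it over its loop momentum and over either of its times, in any interval, and multiply by $\fm(k)$. The result is $O(1)$ in $L^2(|k|\le R)$.
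\end{itemize}

\smallskip\noindent\underline{Case 1: no double edge is marked.} Choose one vertex in each block, with labels that are not consecutive: take $1$ and $3$ if $\{1,4\}$ is a block, and $1$ and $4$ otherwise. When the other two times are fixed, the chosen times range over a rectangle. By $(*)$ and the Cauchy--Schwarz inequality in $k$, we get $|\mathcal A|\lesssim S^2$.

\smallskip\noindent\underline{Case 2: the marked double edge is $\{1,j\}$, with $j=3$ or $4$.} Apply $(*)$ to the time $s_{7-j}$, and \eqref{F1} to the marked block. Then
$$
|\mathcal A|\lesssim\int_{S>s_1>s_2>s_j>0}\frac{ds_1\,ds_2\,ds_j}{\langle s_1-s_j\rangle}\lesssim S^2 .
$$

\smallskip\noindent\underline{Case 3: the marked double edge is $\{1,2\}$.} Put $\tau=s_1-s_2$ and $\tau'=s_3-s_4$. The total phase is $\tau\Omega_1+(s_2-s_3)\gamma-\tau'\Omega_4$, where $\gamma=\Omega_1+\Omega_2$ equals $\pm2\omega(k)$ or $0$.

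If $\gamma=\pm2\omega(k)$, fix $\tau$ and $s_3$. The integral in $s_2$ is $O(\fm(k)^{-2})$. By $(*)$ for $s_4$ and \eqref{F1}, $|\mathcal A|\lesssim S\log(2+S)\lesssim S^2$.

If $\gamma=0$, fix $s_2$ and $s_3$. It suffices to prove that, for any interval $I$,
$$
\int_I\int\psi(\tau,k)\Psi(k)\,dk\,d\tau=O(1).
$$
Here $\psi$ comes from the marked block. The function $\Psi$ is the other block, integrated over $\tau'$ and its loop momentum, and multiplied by the factors of the two simple edges. Split the integrals dyadically, according to $1+\tau\sim L$ and $1+\tau'\sim L'$, and write $\Psi=\sum\Psi_{L'}$. Let $n_0$ be as in Lemma \ref{tail}.

For graph (b), \eqref{F1} and \eqref{F2} bound the piece $(L,L')$ by $C(L')^{-1/4}$. On the other hand, $\|\Psi_{L'}\|_{\mathcal C^{n_0}}\lesssim(L')^{n_0+1}$. Apply Lemma \ref{tail} with the marked momentum as the outer variable and $k$ as the inner one. This bounds the same piece by $CL^{-1/2}(L')^{n_0+1}$. The minimum of the two bounds is summable over dyadic $L,L'$.

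For graph (c), the vertex with the loop has phase $\pm1$, and $\Omega_3+\Omega_4=0$. So $\Omega_4=\pm1$, and $\Psi$ itself is bounded in $\mathcal C^{n_0}$. Lemma \ref{tail}, applied in the same way, concludes the proof.
\end{proof}

\appendix

\section{Paths and random operators}\label{appA}

The first lemma is the endpoint form of Young's inequality \cite{Young}.

\begin{lemma}\label{young}
Let $(x,y)\mapsto xy$ be a bilinear map of norm at most $1$ between Banach spaces. For Lipschitz paths $X$ and $Y$,
$$
\Big\|\int_0^\cdot dX\,Y\Big\|_\star\lesssim|\log\ep|\,\|X\|_\star\|Y\|_\star .
$$
\end{lemma}

\begin{proof}
By scaling, assume $S=\|X\|_\star=\|Y\|_\star=1$. The Lipschitz constant of the integral is at most $\ep^{-d}$. Given $I$, let $\Sigma_j$ be the left Riemann--Stieltjes sum for the division of $I$ into $2^j$ equal parts. Then $\|\Sigma_0\|\le|I|^{1/2}$. The difference $\Sigma_{j+1}-\Sigma_j$ is a sum of $2^j$ terms $X(I'')Y(I')$, with $|I'|=|I''|=2^{-j-1}|I|$. Hence
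$$
\|\Sigma_{j+1}-\Sigma_j\|\le|I|\min\big(1,\ep^{-d}2^{-j/2}\big).
$$
Summing over $j$ gives $O(|\log\ep|\,|I|)$, and $|I|\le|I|^{1/2}$.
\end{proof}

The second lemma follows from the inequalities of Maurey--Pisier \cite{Pisier} and Lust-Piquard \cite{LP}. We include their standard proofs; see also \cite{vH}.

\begin{lemma}\label{poincare}
Let $Y=Y(b^0)$ be a continuous polynomial with values in the Hilbert--Schmidt operators on $\cH$, and let $\partial_\alpha Y=DY(b^0)Ae_\alpha$. Assume that, for a random variable $\Lambda\geq0$ and a number $\mathcal N$,
$$
\sum_\alpha\|(\partial_\alpha Y)f\|^2+\|(\partial_\alpha Y)^*f\|^2\le\Lambda^2\|f\|^2\quad\text{for all }f,\qquad\sum_\alpha\|\partial_\alpha Y\|_\HS^2\le\mathcal N\Lambda^2 .
$$
Then $\E\|Y-\E Y\|^q\lesssim_q\mathcal N\,\E\Lambda^q$ for every even $q\geq2$.
\end{lemma}

\begin{proof}
Let $\tilde b^0=\sum\tilde g_\alpha Ae_\alpha$ be an independent copy of $b^0$, and let $b_\phi=b^0\sin\phi+\tilde b^0\cos\phi$. The pair $(b_\phi,\partial_\phi b_\phi)$ has the law of $(b^0,\tilde b^0)$, and
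$$
Y(b^0)-Y(\tilde b^0)=\int_0^{\pi/2}DY(b_\phi)\,\partial_\phi b_\phi\,d\phi .
$$
By Jensen's inequality, $\E\|Y-\E Y\|^q\le(\pi/2)^q\,\E\|\sum\tilde g_\alpha\partial_\alpha Y\|^q$. Condition on $b^0$, and set
$$
Z_\alpha=\begin{pmatrix}0&\partial_\alpha Y\\(\partial_\alpha Y)^*&0\end{pmatrix},\qquad Z=\sum\tilde g_\alpha Z_\alpha,\qquad V=\sum Z_\alpha^2 .
$$
Then $\|V\|\le\Lambda^2$ and $\Tr V\le2\mathcal N\Lambda^2$. By approximation, we may assume that the sums are finite. Gaussian integration by parts gives
$$
\E\Tr Z^q=\sum_\alpha\sum_{j=0}^{q-2}\E\Tr\big(Z_\alpha Z^jZ_\alpha Z^{q-2-j}\big)\le(q-1)\,\E\Tr(VZ^{q-2}).
$$
For the last inequality, diagonalize $Z$ and apply the arithmetic-geometric mean inequality to its eigenvalues. H\"older's inequality for traces then yields
$$
\E\Tr Z^q\le(q-1)^{q/2}\Tr V^{q/2}\le2(q-1)^{q/2}\mathcal N\Lambda^q .
$$
Since $\|\sum\tilde g_\alpha\partial_\alpha Y\|^q\le\Tr Z^q$, the lemma follows.
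\end{proof}

\section{Elementary bounds}

Let $\Omega$ be given by \eqref{Omega}. As a function of $p$, it has one of two forms:
\begin{equation}\label{forms}
\Omega=\begin{cases}\sigma_2\,k\cdot p+c(k)&\text{if }\sigma_1=-\sigma_2,\\[2pt]\sigma_1|p+\frac k2|^2+c(k)&\text{if }\sigma_1=\sigma_2.\end{cases}
\end{equation}
In the second case, $c(k)=c_0+c_1|k|^2$ with $c_1=\frac{\sigma_0}2+\frac{\sigma_1}4\ne0$. The measure $\delta(\Omega-y)\,dp$ is the surface measure on $\{\Omega=y\}$ divided by $|\nabla_p\Omega|$. We set it to zero if $k=0$ or if this set is a point.

\begin{lemma}[Density of the resonance modulus]\label{density}
For $k\ne0$,
\begin{align}
\int_{|p|\le r}\delta(\Omega-y)\,dp&\lesssim\frac{r^{d-1}}{|k|}&&\text{if }r>0,\ y\in\R,\label{D1}\\
\fm(k)\int_{|p|\le r}\delta(\Omega-y)\,dp&\lesssim r^d&&\text{if }r\ge1,\ |y|\le\tfrac12.\label{D2}
\end{align}
\end{lemma}

\begin{proof}
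In the first case of \eqref{forms}, the level sets are hyperplanes and $|\nabla_p\Omega|=|k|$, which gives \eqref{D1}. In the second case, the level set is a sphere of some radius $\varrho$ centered at $-k/2$, and the integral is $\lesssim\min(\varrho,r)^{d-1}/\varrho$. If $|k|\le4r$, this is at most $r^{d-2}\le4r^{d-1}/|k|$. If $|k|>4r$, the sphere meets the ball only when $\varrho\ge|k|/4$. This proves \eqref{D1}.

If $\omega_0=0$, then \eqref{D2} follows from $\fm(k)\le|k|$. Otherwise, $|\Omega(0,p)|\ge1$ and $|\Omega(k,p)-\Omega(0,p)|\le|k|r+|k|^2$. So the integral vanishes unless $1/|k|\lesssim r$, and \eqref{D2} follows again.
\end{proof}

\begin{lemma}[Tails of time integrals]\label{tail}
There is $n_0=n_0(d)$ with the following property. Let $w(k,p)$ be smooth and supported in $|k|,|p|\le R$, and let $\psi(\tau,k)=\int e^{i\tau\Omega(k,p)}w(k,p)\,dp$. For $L\ge0$ and any interval $I\subset\{|\tau|\ge L\}$,
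$$
\Big\|\int_I\psi\,d\tau\Big\|_{L^1_k}\lesssim\vartheta(L)\,\|w\|_{\mathcal C^{n_0}},\qquad\vartheta(L)=\langle L\rangle^{-d/2}\log(2+L).
$$
Moreover, with convergence in $L^1_k$,
\begin{equation}\label{dirac}
\int_\R\psi\,d\tau=2\pi\int\delta(\Omega)\,w\,dp .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|w\|_{\mathcal C^{n_0}}=1$. By symmetry and dyadic summation, it suffices to treat $I\subset[L,2L]$ with $L\ge1$.

In the first case of \eqref{forms}, $|\psi|\lesssim\langle\tau k\rangle^{-d-1}$. This gives the bound $L^{1-d}\le L^{-d/2}$.

In the second case, the formula for the Schr\"odinger kernel gives $\psi=e^{i\tau c(k)}\tau^{-d/2}q(\tau,k)$, with $|q|+\tau|\partial_\tau q|\lesssim1$. Integrating by parts in $\tau$,
$$
\Big|\int_I\psi\,d\tau\Big|\lesssim L^{-d/2}\min\big(L,|c(k)|^{-1}\big).
$$
Since $c_1\ne0$ and $d\ge2$, the minimum has integral $O(\log(2+L))$ over $|k|\le R$.

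Finally, $\psi(\cdot,k)$ is the Fourier transform of $y\mapsto\int\delta(\Omega-y)w\,dp$. This function is integrable, and it is continuous at $y=0$ when $k\neq0$ and $c(k)\ne0$ in the second case, or $k\neq0$ in the first. So \eqref{dirac} follows from Fej\'er's theorem and the convergence just proved.
\end{proof}

\end{document}
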